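\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\eps}{\varepsilon}

\title{Optimal robust estimation of $U$-processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joly and Lugosi estimated the mean of a single heavy-tailed kernel with exponential confidence, and asked for a corresponding theory for processes in the style of Arcones and Gin\'e. We give such a theory, for arbitrary classes of kernels of any order. Our estimator is a min-max trimmed $U$-statistic that depends neither on the class nor on the distribution. Assuming only integrability, and allowing adversarial outliers, we bound its uniform error by one distribution-dependent quantity. We then prove that, for every class and every distribution, no estimator improves on this quantity by more than a constant throughout a resampling neighborhood of the distribution. With finite variances the bound has the form of the Borell--Arcones--Gin\'e inequality for Gaussian chaos processes, with no additional terms. As an application we obtain fast rates for clustering over infinite classes of partitions with a heavy-tailed dissimilarity.
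\end{abstract}

\section{Introduction}

Empirical risks in ranking and clustering are $U$-statistics, and minimizing them requires control of a whole family of such statistics \citep{CLV08,Cle14}. Let $X_1,\ldots,X_n$ be independent with common law $P$ on a standard Borel space $\X$. Let $\Hc$ be a countable class of symmetric, $P^m$-integrable kernels $h:\X^m\to\R$. For signed measures $Q_1,\ldots,Q_m$ we write
\[
h(Q_1,\ldots,Q_m)=\int h\,dQ_1\cdots dQ_m ,\qquad \theta_h=\theta_h(P)=h(P,\ldots,P).
\]
The goal is to estimate all the $\theta_h$ at once, with a uniform error that is small with probability $1-\delta$. Throughout, $t=\log(1/\delta)\ge1$, and $C_m$ denotes a constant that depends on $m$ only and may change from line to line.

For bounded kernels the ordinary $U$-statistics serve this purpose; see \citet{AG93a,AG94} and \citet{PG99}. A central feature of that theory is the effect of degeneracy. Recall the Hoeffding projections
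\[
\pi_kh(x_1,\ldots,x_k)=h(\delta_{x_1}-P,\ldots,\delta_{x_k}-P,P,\ldots,P).
\]
If $\pi_kh=0$ for $1\le k<q$, the error is of order $n^{-q/2}$ rather than $n^{-1/2}$. When $q=m$ the kernel $h-\theta_h$ is called canonical. The moment inequalities of \citet{GLZ00}, \citet{Ada06} and \citet{CLV08} contain the terms expected from the Gaussian chaos limit, together with terms governed by the largest values of the kernel. Under heavy tails the latter dominate.

\citet{JL16} removed the boundedness assumption for a single kernel. They split the sample into about $t$ blocks, average the kernel over every $m$-tuple of distinct blocks, and take the median of these averages. If the kernel has variance $\sigma^2$, the error is at most $C_m\sigma(t/n)^{q/2}$. They handled finite classes by a union bound and left the development of a theory for processes as an open problem.

For $m=1$ much is now known. \citet{LM19}, \citet{Min18} and \citet{OR23} bound the uniform error of robust estimators by the expected supremum of the empirical process plus a term controlled by individual functions. \citet[Remark 1]{OR23} ask whether the first term is necessary outside the Gaussian case. \citet{BM25} replace it by a Gaussian width when the $L_2(P)$ distance is approximately known. For $m\ge2$, \citet{MW20} treat non-degenerate matrix-valued kernels in the operator norm, \citet{LSC21} obtain generalization bounds for pairwise learning at the non-degenerate rate, and \citet{HL26} study medians of incomplete $U$-statistics. We know of no earlier uniform bound that captures degeneracy under heavy tails.

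The median has to be abandoned in order to reach the Gaussian chaos behavior, as the following example shows.

\medskip\noindent{\bf Example.}\
Let $m=2$ and let each block have $b$ elements. Take a large prime $M\equiv1 \pmod{10b^2}$, and let $P$ be uniform on $\mathbb Z_M$. Let $A$ be the set of non-zero $(10b^2)$-th powers, $p=|A|/M\le1/(10b^2)$, and $h(x,y)=\mathbf 1\{x+y\in A\}-p$. This kernel is canonical, with mean zero and variance $\sigma^2=p(1-p)$. By the usual estimate for Gauss sums, its norm as an operator on $L_2(P)$ satisfies $\|h\|_{\rm op}\le M^{-1/2}$.

The average of $h$ over a pair of distinct blocks equals $-p$ with probability at least $9/10$. By Markov's inequality, the median of these averages equals $-p$ with probability at least $4/5$. Its error is thus of order $\sigma/b\asymp\sigma t/n$. The limiting Gaussian chaos suggests $(\sigma\sqrt t+\|h\|_{\rm op}t)/n$, which is smaller by a factor $\sqrt t$ when $M$ is large.
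\medskip

We keep the array of block averages, but average it over large sub-boxes chosen by a min-max rule. The error of the resulting estimator is governed by the following quantity. Let $P_n^1,\ldots,P_n^m$ be the empirical measures of $m$ independent samples of size $n$ from $P$, and put
\[
\Tc_t=\big\{(1+g)P:\ |g|\le1,\ Pg=0,\ Pg^2\le t/n\big\},\qquad \Qc_j=\Tc_t\cup\{P_n^j\}.
\]
We call the elements of $\Tc_t$ \emph{tilts} of $P$, and define
\begin{equation}\label{eq:R}
R_t(\Hc,P)=\E\sup_{h\in\Hc}\ \sup_{Q_1\in\Qc_1,\ldots,Q_m\in\Qc_m}\big|h(Q_1,\ldots,Q_m)-\theta_h\big| .
\end{equation}
Choosing every $Q_j$ empirical gives the expected supremum of the decoupled $U$-process. The confidence level enters only through the option of replacing some empirical measures by tilts. Since $L_2(P)$ is separable and the densities are bounded, suprema over $\Tc_t$ may be restricted to a fixed countable subset, and we do so without comment.

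Theorem~\ref{thm:upper} shows that our estimator has uniform error at most $C_mR_t$ with probability $1-\delta$. Theorem~\ref{thm:lower} shows that any estimator has error at least $R_t/C_m$, on average, at the worst point of a random neighborhood of $P$. For $m=1$ this answers the question of Oliveira and Resende in the neighborhood sense.

The estimator is related to the trimmed mean \citep{LM21,OR23} and to the notion of resilience of \citet{SCV18}. The main probabilistic tool is Talagrand's inequality on control by several points. Its use for sums of independent vectors, after removal of a few summands, is classical \citep[Section 6.3]{LT91}. Here we apply it once for each argument of the kernel.

Section~\ref{sec:main} defines the estimator and proves the upper bound, its form for degenerate kernels, and the lower bound. Section~\ref{sec:clust} treats clustering. The Appendix states the standard inequalities that we use and proves two of the corollaries.

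\section{Robust estimation of $U$-processes}\label{sec:main}

Assume that $n\ge32m^2t$, and set
\[
L=\lceil2t\rceil+m,\qquad V=8L,\qquad b=\lfloor n/(mV)\rfloor .
\]
Then $V\le32mt$ and $b\ge1$, so that
\begin{equation}\label{eq:b}
Vb\ge\frac n{2m},\qquad b\ge\frac n{64m^2t}.
\end{equation}
Write $[V]=\{1,\ldots,V\}$. Fix disjoint blocks $B_{j,i}\subset[n]$ of size $b$, for $j\in[m]$ and $i\in[V]$. The blocks with first index $j$ form the $j$-th \emph{group}. Let $\Pi_{j,i}$ be the empirical measure of the observations in $B_{j,i}$, and for $\mathbf i\in[V]^m$ put
\[
U_{\mathbf i}(h)=h(\Pi_{1,i_1},\ldots,\Pi_{m,i_m}).
\]
A \emph{box} is a set $S=S_1\times\cdots\times S_m\subset[V]^m$. Let $\Sc$ be the family of boxes all of whose sides have at least $3V/4$ elements. The estimator is
\begin{equation}\label{eq:est}
\Uh(h)=\min_{S\in\Sc}\ \max_{T\in\Sc}\ \frac1{|S\cap T|}\sum_{\mathbf i\in S\cap T}U_{\mathbf i}(h).
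\end{equation}
Its only parameter is $\delta$, and it satisfies $\Uh(\lambda h)=\lambda\Uh(h)$ for $\lambda>0$. For fixed $m$, exhaustive search computes $\Uh(h)$ in time polynomial in $n$ and $1/\delta$.

\subsection{An exponential inequality without moment assumptions}

\begin{theorem}\label{thm:upper}
Let $n\ge32m^2t$. Suppose that, before \eqref{eq:est} is computed, an adversary who sees the sample replaces at most $t$ observations by arbitrary points. Then, with probability at least $1-\delta$,
\[
\sup_{h\in\Hc}\big|\Uh(h)-\theta_h\big|\le(400m)^m\,R_t(\Hc,P).
\]
\end{theorem}

A fraction $\epsilon$ of outliers is covered by taking $t\ge\epsilon n$. The theorem also applies to a kernel $h$ with values in a separable Banach space. In that case let $\Hc=\{\varphi\circ h\}$, where $\varphi$ runs over a countable norming set, and return an approximate minimizer of $z\mapsto\sup_\varphi|\varphi(z)-\Uh(\varphi\circ h)|$. The error in norm is at most twice the bound above, plus the optimization error.

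In the proof, the measures $\Pi_{j,i}$ and the averages $U_{\mathbf i}(h)$ refer to the uncorrupted sample. For a box $S$ define
\[
N(S)=\sup_{h\in\Hc}\ \max_{\text{boxes }T\subset S}\Big|\sum_{\mathbf i\in T}\big(U_{\mathbf i}(h)-\theta_h\big)\Big| .
\]
This is the cut norm of the centered array restricted to $S$, maximized over the class. It need not be concentrated, but it becomes small with exponentially high probability once a few blocks are deleted. The same deletion works for all kernels in the class.

\begin{prop}\label{prop:del}
With probability at least $1-2m2^{-L}$ there is a box $S$, all of whose sides have at least $V-L$ elements, such that $N(S)\le4^m\,\E N([V]^m)$.
\end{prop}

\begin{proof}
For $0\le j\le m$ and $S_1,\ldots,S_j\subset[V]$, let $Z_j(S_1,\ldots,S_j)$ be obtained from $N(S_1\times\cdots\times S_j\times[V]^{m-j})$ by integrating out the groups $j+1,\ldots,m$. Thus $Z_0=\E N([V]^m)$ and $Z_m=N$. We choose the sets one at a time, with $S_j$ a function of the first $j$ groups.

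Suppose that $S_1,\ldots,S_{j-1}$ have been chosen, and condition on the first $j-1$ groups. Let $Y=(Y_1,\ldots,Y_V)$ be the independent blocks of observations in group $j$, and write
\[
\psi(Y,I)=Z_j(S_1,\ldots,S_{j-1},I),\qquad z=Z_{j-1}(S_1,\ldots,S_{j-1})=\E_Y\psi(Y,[V]).
\]
The value $\psi(y,I)$ depends on $y$ only through $(y_i)_{i\in I}$, and it is nondecreasing in $I$. It is also subadditive in $I$, because a box whose $j$-th side lies in $I'\cup I''$ splits into two boxes whose $j$-th sides lie in $I'$ and in $I''$.

By Markov's inequality, $A=\{y:\psi(y,[V])\le2z\}$ has probability at least $1/2$. By Theorem~\ref{thm:tal}, outside an event of probability at most $4\cdot2^{-(L+1)}$ there are $y',y''\in A$ such that the sets $I'=\{i:Y_i=y_i'\}$ and $I''=\{i:Y_i=y_i''\}$ satisfy $|I'\cup I''|\ge V-L$. Then
\[
\psi(Y,I'\cup I'')\le\psi(Y,I')+\psi(Y,I'')=\psi(y',I')+\psi(y'',I'')\le4z .
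\]
Let $S_j$ be the first set, in a fixed ordering, with $|S_j|\ge V-L$ and $\psi(Y,S_j)\le4z$. If there is none, take $S_j=[V]$. Each step fails with probability at most $2\cdot2^{-L}$, and if none fails then $Z_m(S_1,\ldots,S_m)\le4^mZ_0$.
\end{proof}

It remains to bound the expected cut norm. We begin with functions of one variable.

\begin{lemma}\label{lem:one}
Let $\Fc$ be a countable class of $P$-integrable functions, and let $\Pi_1,\ldots,\Pi_V$ be the empirical measures of the blocks in one group. Then
\[
\E\sup_{f\in\Fc}\frac1V\sum_{i=1}^V|\Pi_if|\le49m\,\rho,\qquad\text{where}\quad\rho=\E\sup_{f\in\Fc}\sup_{Q\in\Qc_1}|Qf| .
\]
\end{lemma}

\begin{proof}
Assume $\rho<\infty$. Since $P\in\Tc_t$, we have $|Pf|\le\rho$ for all $f\in\Fc$. Hence $\E\sup_f|(P_n^1-P)f|\le2\rho$, and $|P(gf)|\le2\rho$ whenever $(1+g)P\in\Tc_t$. Put $W_i(f)=(\Pi_i-P)f$.

Fix $f$, and label the observations of the first block $X_1,\ldots,X_b$. The sign $s$ of $W_1(f)$ is a symmetric function of them. Let $g_0(x)=\E[s\mid X_1=x]-\E s$. Then $|g_0|\le2$ and $Pg_0=0$. Since $\sum_{r\le b}g_0(X_r)$ is an orthogonal projection of $s$, we have $b\,Pg_0^2\le1$. By \eqref{eq:b}, the function $g=g_0/(8m)$ defines a tilt in $\Tc_t$. Therefore
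\[
\E|W_1(f)|=\E\big[s\,(f(X_1)-Pf)\big]=P(g_0f)\le16m\rho .
\]
Next, symmetrization, contraction and desymmetrization (Theorem~\ref{thm:sym}) give
\[
\E\sup_f\Big|\frac1V\sum_i\big(|W_i(f)|-\E|W_i(f)|\big)\Big|\le8\,\E\sup_f\Big|\frac1V\sum_iW_i(f)\Big| .
\]
The last average involves $Vb\le n$ observations. By Jensen's inequality, adding independent centered summands does not decrease the expected supremum of the absolute value of a sum. So the right-hand side is at most $8\cdot\frac n{Vb}\cdot2\rho\le32m\rho$. Adding the bounds $\rho$, $16m\rho$ and $32m\rho$ proves the lemma.
\end{proof}

Inequalities of this kind extend to $m$ variables. Let $\mathcal A$ and $\mathcal B$ be random countable families of measures, each measure being a multiple of an empirical measure of observations from $P$, or a tilt. Suppose that
\[
\E\sup_{f\in\Fc}\sup_{A\in\mathcal A}|Af|\le c\,\E\sup_{f\in\Fc}\sup_{B\in\mathcal B}|Bf|
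\]
for every countable class $\Fc$ of integrable functions. Then, for independent copies of the families and $\bar h=h-\theta_h$,
\begin{equation}\label{eq:tensor}
\E\sup_{h\in\Hc}\sup_{A_j\in\mathcal A_j}|\bar h(A_1,\ldots,A_m)|\le c^m\,\E\sup_{h\in\Hc}\sup_{B_j\in\mathcal B_j}|\bar h(B_1,\ldots,B_m)| .
\end{equation}
Indeed, at step $j$ we condition on the other families and apply the hypothesis to the class of all functions $\bar h(B_1,\ldots,B_{j-1},\,\cdot\,,A_{j+1},\ldots,A_m)$. These are almost surely integrable by Fubini's theorem.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply \eqref{eq:tensor} with $\mathcal A_j=\{V^{-1}\sum_{i\in I}\Pi_{j,i}:I\subset[V]\}$ and $\mathcal B_j=\Qc_j$. Lemma~\ref{lem:one} allows $c=49m$, so
\[
\E N([V]^m)\le(49m)^mV^mR_t(\Hc,P).
\]
The event of Proposition~\ref{prop:del} has probability at least $1-2m2^{-L}\ge1-2^{-2t}\ge1-\delta$. On this event take the box given by the proposition, and remove from its sides the indices of the corrupted blocks. There are at most $L$ of them, so we obtain a box $S^*\in\Sc$ on which the observed and the uncorrupted arrays agree.

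For every $T\in\Sc$, the set $S^*\cap T$ is a box with sides of size at least $V/2$. Hence, for all $h\in\Hc$, the average of $U_{\mathbf i}(h)$ over $S^*\cap T$ differs from $\theta_h$ by at most
\[
r=(2/V)^m\,4^m\,\E N([V]^m)\le(392m)^mR_t(\Hc,P).
\]
Choosing $S=S^*$ in \eqref{eq:est} gives $\Uh(h)\le\theta_h+r$. Choosing $T=S^*$ in response to each $S$ gives $\Uh(h)\ge\theta_h-r$.
\end{proof}

\subsection{Degenerate kernels with finite variance}

Let $\nu_j=\sqrt n\,(P_n^j-P)$. For $0\le l\le k\le m$ define
\[
E_{k,l}=\E\sup_{h\in\Hc}\ \sup_{f_1,\ldots,f_l}\big|(\pi_kh)(f_1P,\ldots,f_lP,\nu_{l+1},\ldots,\nu_k)\big|,
\]
where the $f_i$ range over bounded functions with $Pf_i^2\le1$.

\begin{cor}\label{cor:chaos}
We have
\begin{equation}\label{eq:chaos}
R_t(\Hc,P)\le3^m\sum_{k=1}^mn^{-k/2}\sum_{l=0}^kt^{l/2}E_{k,l}.
\end{equation}
Consequently, in the setting of Theorem~\ref{thm:upper}, the uniform error is at most $(400m)^m$ times the right-hand side, with probability at least $1-\delta$.
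\end{cor}

\begin{proof}
Write $Q_j=P+D_j$. Each $D_j$ has total mass zero, so multilinearity gives
\[
h(Q_1,\ldots,Q_m)-\theta_h=\sum_{\emptyset\ne K\subset[m]}(\pi_{|K|}h)\big((D_j)_{j\in K}\big).
\]
Each $D_j$ equals either $n^{-1/2}\nu_j$, or $(t/n)^{1/2}fP$ with $f$ bounded and $Pf^2\le1$. Bound the supremum by a sum over $K$ and over the subset of $K$ on which the second alternative holds. There are at most $3^m$ such pairs of sets.
\end{proof}

If the $\nu_j$ are replaced by their Gaussian limits, the inner sum in \eqref{eq:chaos} is equivalent, up to constants depending on $k$, to the $L_t$ norm of the supremum of the decoupled Gaussian chaos indexed by $\{\pi_kh\}$. This is the theorem of \citet{Bor84} and \citet{AG93b}. The bound \eqref{eq:chaos} has exactly these terms, and none of the additional ones present in the inequalities for ordinary $U$-processes.

For a single canonical kernel of order two we have $E_{2,0},E_{2,1}\le\sigma$ and $E_{2,2}=\|h\|_{\rm op}$. The error is then at most a constant times $(\sigma\sqrt t+\|h\|_{\rm op}t)/n$, which is the rate anticipated in the example.

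We say that $\Hc$ is of \emph{VC type} with envelope $F$ and exponent $v\ge1$ if two conditions hold. First, $|h|\le F$ for all $h\in\Hc$. Second, for every probability measure $Q$ on $\X^m$ with $0<QF^2<\infty$ and every $\eps\in(0,1]$, the class can be covered by $(e/\eps)^v$ balls of radius $\eps\|F\|_{L_2(Q)}$ in $L_2(Q)$.

\begin{cor}\label{cor:vc}
Let $\Hc$ be of VC type with $\sigma^2=P^mF^2<\infty$. Then $E_{k,l}\le C_m\sigma v^{(k-l)/2}$. Suppose in addition that $v+t\le n$ and that $\pi_kh=0$ for all $h\in\Hc$ and $1\le k<q$. Then, in the setting of Theorem~\ref{thm:upper}, with probability at least $1-\delta$,
\[
\sup_{h\in\Hc}\big|\Uh(h)-\theta_h\big|\le C_m\,\sigma\Big(\frac{v+t}n\Big)^{q/2}.
\]
\end{cor}

This extends the bound of \citet{JL16} from one kernel to a class. It has the form of the classical exponential bounds for bounded degenerate VC classes, with the $L_2$ norm of the envelope in place of its supremum. The proof is in the Appendix.

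\subsection{A lower bound for every class and every distribution}

No lower bound can hold at a single $P$, since an estimator may simply output $(\theta_h(P))_{h\in\Hc}$. As in the study of instance optimality for a scalar mean by \citet{DLSV23}, we therefore consider a neighborhood. Let $P_{2n}^1,\ldots,P_{2n}^m$ be the empirical measures of independent samples of size $2n$ from $P$, and define the random set
\[
\Nc(P)=\operatorname{conv}\big(\Tc_t\cup\{P_{2n}^1,\ldots,P_{2n}^m\}\big).
\]
Consider any estimator $(\widehat\theta_h)_{h\in\Hc}$, possibly randomized, based on $n$ uncorrupted observations. A function $s$ with values in $[0,\infty]$ is an \emph{error bound} for it if, for every distribution $Q$,
\[
\PP_Q\Big\{\sup_{h\in\Hc}|\widehat\theta_h-\theta_h(Q)|>s(Q)\Big\}\le\delta .
\]
We put $s(Q)=\infty$ when some kernel is not $Q^m$-integrable. Below, $\E^*$ denotes outer expectation.

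\begin{theorem}\label{thm:lower}
There is $\delta_m>0$, depending only on $m$, such that the following holds for $\delta\le\delta_m$. For every $\Hc$, every $P$, and every error bound $s$ of any estimator,
\[
R_t(\Hc,P)\le C_m\,\E^*\sup_{Q\in\Nc(P)}s(Q).
\]
\end{theorem}

Thus $\Uh$ attains, up to a constant, every achievable error bound that is stable under resampling. In particular it is minimax optimal for every class under every condition of the form $PF\le1$, in the following sense.

\begin{cor}\label{cor:minimax}
Let $\delta\le\delta_m$ and $n\ge32m^2t$. Let $F:\X\to[0,\infty)$ be measurable and let $0<\gamma\le1$. If $s(Q)=(QF)^\gamma$ is an error bound for some estimator, then $C_ms$ is an error bound for $\Uh$, even in the presence of $t$ outliers.
\end{cor}

\begin{proof}
Every $Q\in\Nc(P)$ satisfies $Q\le2P+\sum_jP_{2n}^j$. By Jensen's inequality, $\E^*\sup_{\Nc(P)}s\le(m+2)s(P)$. Apply Theorems~\ref{thm:lower} and~\ref{thm:upper}.
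\end{proof}

The function $F$ may depend on $n$ and $\delta$, and constant $F$ gives the distribution-free problem. The proof of Theorem~\ref{thm:lower} uses a two-point argument for the tilts and an argument of Assouad's type for the empirical measures.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By monotone convergence we may assume that $\Hc$ is finite. Let $\|\cdot\|$ be the maximum norm on $\R^{\Hc}$. For $\mathbf Q=(Q_1,\ldots,Q_m)$ write $\Theta(\mathbf Q)=(h(Q_1,\ldots,Q_m))_{h\in\Hc}$, and let $\theta=\Theta(P,\ldots,P)$. Let $s^*$ be a measurable function of the $m$ samples of size $2n$ such that $s^*\ge6^m\sup_{\Nc(P)}s$. It suffices to prove $R_t\le C_m\E s^*$, and we may assume that $\E s^*<\infty$.

\medskip\noindent\emph{Step 1: passing to $m$ samples.}
For $\emptyset\ne K\subset[m]$ let $Q_K=|K|^{-1}\sum_{j\in K}Q_j$. The kernels are symmetric, so whenever $s(Q_{[m]})<\infty$ polarization gives
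\[
h(Q_1,\ldots,Q_m)=\frac1{m!}\sum_{\emptyset\neq K\subset[m]}(-1)^{m-|K|}|K|^m\,\theta_h(Q_K).
\]
The absolute values of the coefficients sum to at most $2^mm^m/m!\le6^m$.

Suppose we are given independent samples of size $n$ from $Q_1,\ldots,Q_m$. We can generate a sample of size $n$ from $Q_K$ by taking, for each $r\le n$, the $r$-th point of a sample whose index is chosen uniformly from $K$. Apply the given estimator for each $K$ and insert the results in the formula above. This defines one estimator $\widetilde\Theta$ such that, for every realization of $\Nc(P)$ and all $Q_1,\ldots,Q_m\in\Nc(P)$,
\begin{equation}\label{eq:msample}
\PP_{\mathbf Q}\big\{\|\widetilde\Theta-\Theta(\mathbf Q)\|>s^*\big\}\le2^m\delta .
\end{equation}

\medskip\noindent\emph{Step 2: changing the parameters.}
Put $\tau=t/(2m)$. Define $R'$ as in \eqref{eq:R}, with $\Qc_j$ replaced by $\Tc_\tau\cup\{P_{2n}^j\}$. For a countable class $\Fc$ of integrable functions let
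\[
\rho'=\E\sup_{f\in\Fc}\ \sup_{Q\in\Tc_\tau\cup\{P_{2n}^1\}}|Qf| .
\]
Dividing $g$ by $\sqrt{2m}$ shows that $|Qf|\le(1+2\sqrt{2m})\rho'$ for $Q\in\Tc_t$. By Jensen's inequality, $\E\sup_f|P_n^1f|\le\rho'+2\,\E\sup_f|(P_{2n}^1-P)f|\le5\rho'$. Thus \eqref{eq:tensor} applies with $c=9\sqrt m$, and $R_t\le(9\sqrt m)^mR'$.

\medskip\noindent\emph{Step 3: the tilts.}
Fix the empirical measures. For $J\subset[m]$, let $\mathbf Q^J$ have coordinates $P_{2n}^j$ for $j\in J$ and $P$ elsewhere. Let $\mathbf Q$ agree with $\mathbf Q^J$ on $J$ and have coordinates $(1+g_j)P\in\Tc_\tau$ elsewhere. The Kullback--Leibler divergence of the law of the data under $\mathbf Q$ from its law under $\mathbf Q^J$ is at most $n\sum_{j\notin J}Pg_j^2\le t/2$.

If $\|\Theta(\mathbf Q)-\Theta(\mathbf Q^J)\|>2s^*$, the estimator $\widetilde\Theta$ cannot be within $s^*$ of both vectors. Then \eqref{eq:msample} and Theorem~\ref{thm:bh} give $2^{m+1}\delta\ge\sqrt\delta/2$, which is false for $\delta<4^{-(m+2)}$. Hence $\|\Theta(\mathbf Q)-\Theta(\mathbf Q^J)\|\le2s^*$. Moreover, $\Theta(\mathbf Q^J)$ is a conditional expectation of $\Theta(\mathbf Q^{[m]})$. It follows that
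\begin{equation}\label{eq:Rprime}
R'\le2\,\E s^*+\sum_{J\subset[m]}\E\|\Theta(\mathbf Q^J)-\theta\|\le2\,\E s^*+2^m\,\E\|\Theta(\mathbf Q^{[m]})-\theta\| .
\end{equation}

\medskip\noindent\emph{Step 4: the empirical measures.}
Let $x=(x_{j,i}^{\pm})_{j\le m,\,i\le2n}$ be an array of independent points with law $P$. For a sign array $\eps\in\{-,+\}^{m\times2n}$, let $Q_j^\eps$ be the empirical measure of the points $x_{j,i}^{\eps_{j,i}}$, $i\le2n$. Let $\Phi(\eps)=\Theta(Q_1^\eps,\ldots,Q_m^\eps)$, and let $s^*(\eps)$ be the value of $s^*$ at these samples. For fixed $x$, the function $\Phi$ is a polynomial of degree at most $m$ in the signs. Put
\[
\Gamma(x)=\E_{\eps,\eps'}\|\Phi(\eps)-\Phi(\eps')\|,
\]
where $\eps$ and $\eps'$ are independent and uniform. For fixed $\eps$, the vectors $\Phi(\eps)$ and $\Phi(-\eps)$ are independent copies of $\Theta(\mathbf Q^{[m]})$, whose mean is $\theta$. Jensen's inequality and the triangle inequality therefore give
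\begin{equation}\label{eq:Gamma}
\E\|\Theta(\mathbf Q^{[m]})-\theta\|\le\E\|\Phi(\eps)-\Phi(-\eps)\|\le2\,\E\Gamma(x).
\end{equation}

Now fix $x$ and let $\eps$ be uniform. For each $j$, generate a sample from $Q_j^\eps$ by drawing $n$ indices from $[2n]$ with replacement. Enlarge the set of drawn indices uniformly at random to a set $O_j$ of size $n$. The sets $O_j$ are independent and uniformly distributed. Let $\eta$ agree with $\eps$ on these sets and consist of fresh random signs elsewhere.

The array $\eta$ is uniform and independent of the drawn indices. So, conditionally on $\eta$, the same data are samples from $Q_1^\eta,\ldots,Q_m^\eta$. Applying \eqref{eq:msample} twice, we find that $Z=\|\Phi(\eps)-\Phi(\eta)\|$ satisfies
\begin{equation}\label{eq:Z}
\PP\{Z>s^*(\eps)+s^*(\eta)\}\le2^{m+1}\delta .
\end{equation}

Refreshing $\eta$ on the sets $O_j$ produces an array $\eps'$ independent of $\eps$. The complement of $O_j$ has the same law as $O_j$, so $(\eta,\eps')$ has the same law as $(\eps,\eta)$. Hence $\Gamma(x)\le2\,\E Z$. On the other hand, Theorem~\ref{thm:hyp} gives
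\[
\E Z^2\le4\,\E_\eps\|\Phi-\E_\eps\Phi\|^2\le4\beta_m^2\big(\E_\eps\|\Phi-\E_\eps\Phi\|\big)^2\le4\beta_m^2\,\Gamma(x)^2 .
\]
By the Paley--Zygmund inequality, $\PP\{Z\ge\Gamma(x)/4\}\ge p_m:=1/(64\beta_m^2)$.

Choose $\delta_m<4^{-(m+2)}$ with $2^{m+1}\delta_m\le p_m/2$. By \eqref{eq:Z}, we have $\Gamma(x)/4\le s^*(\eps)+s^*(\eta)$ with probability at least $p_m/2$. Therefore $\Gamma(x)\le16p_m^{-1}\E_\eps s^*(\eps)$. Integrating over $x$ gives $\E\Gamma(x)\le16p_m^{-1}\E s^*$. Together with \eqref{eq:Gamma}, \eqref{eq:Rprime} and Step 2, this completes the proof.
\end{proof}

Theorem~\ref{thm:lower} concerns estimators that work throughout $\Nc(P)$, a set that contains discrete distributions. It does not conflict with the result of \citet{BM25}, whose estimator is given the $L_2(P)$ distance up to constants. We do not settle whether such information allows the $\nu_j$ in \eqref{eq:chaos} to be replaced by Gaussian processes when $m\ge2$.

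\section{Cluster analysis over infinite classes of partitions}\label{sec:clust}

We use the framework of \citet{Cle14}. Let $D:\X^2\to[0,\infty)$ be a symmetric dissimilarity. For a measurable partition $\Pa$ of $\X$, let $\Phi_\Pa(x,x')$ be one if $x$ and $x'$ lie in the same cell and zero otherwise. The risk of $\Pa$ is $W(\Pa)=P^2(D\Phi_\Pa)$. Let $\mathfrak P$ be a countable class of partitions containing a minimizer $\Pa^*$ of the risk over $\mathfrak P$, and write $\Delta(\Pa)=W(\Pa)-W(\Pa^*)$. We assume the following.
\begin{enumerate}
\item $\sigma^2=P^2(D^2)<\infty$.
\item The class $\{\Phi_\Pa:\Pa\in\mathfrak P\}$ is of VC type with envelope $1$ and exponent $v$.
\item For some $\alpha\in[0,1]$ and $\kappa>0$, all $\Pa\in\mathfrak P$ and $x\in\X$ satisfy
\[
P\{y:\Phi_\Pa(x,y)\ne\Phi_{\Pa^*}(x,y)\}\le\kappa\,\Delta(\Pa)^\alpha .
\]
\end{enumerate}
The third condition is the low-noise assumption of \citet{Cle14} and \citet{JL16}. It always holds with $\alpha=0$ and $\kappa=1$.

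Since $\Uh$ is not additive, we estimate differences of risks directly, as in the min-max procedures of \citet{LL20}. Let
\[
J(\Pa)=\sup_{\Pa'\in\mathfrak P}\Uh\big(D\Phi_\Pa-D\Phi_{\Pa'}\big),
\]
and let $\widehat\Pa$ minimize $J$ over $\mathfrak P$ up to a tolerance $\zeta\ge0$. The procedure uses none of $\sigma$, $v$, $\alpha$ and $\kappa$.

\begin{cor}\label{cor:clust}
Assume conditions 1--3 and $n\ge128t$, and allow at most $t$ outliers. There is an absolute constant $C$ such that, with probability at least $1-\delta$,
\[
\Delta(\widehat\Pa)\le C\Big(\frac{\kappa\sigma^2(v\log n+t)}n\Big)^{1/(2-\alpha)}+C\,\frac{\sigma(v+t)}n+2\zeta .
\]
\end{cor}

Earlier fast rates in this model assumed a bounded dissimilarity \citep{Cle14} or a finite class of partitions \citep{JL16}. The second term comes from the degenerate part of the process. That it has order $1/n$ is what permits rates faster than $n^{-1/2}$. The proof is in the Appendix.

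\section{Appendix}

\subsection{Standard inequalities}

The first result is Theorem 3.1.1 of \citet{Tal95} with $q=2$. Probabilities of non-measurable events are understood as outer probabilities.

\begin{theorem}\label{thm:tal}
Let $Y=(Y_1,\ldots,Y_V)$ have independent, identically distributed coordinates, and let $A$ be a measurable set with $\PP\{Y\in A\}>0$. Put $d(y,A)=\min_{y',y''\in A}|\{i:y_i\notin\{y_i',y_i''\}\}|$. Then, for every integer $l\ge0$,
\[
\PP\{d(Y,A)\ge l\}\le2^{-l}\,\PP\{Y\in A\}^{-2}.
\]
\end{theorem}

For the next statement see Lemma 6.3 and Theorem 4.12 of \citet{LT91}.

\begin{theorem}\label{thm:sym}
Let $W_i=(W_i(f))_f$ be independent integrable processes with a countable index set, and let $\eps_i$ be independent random signs, independent of the $W_i$. Then
\begin{align*}
\E\sup_f\Big|\sum_i\big(W_i(f)-\E W_i(f)\big)\Big|&\le2\,\E\sup_f\Big|\sum_i\eps_iW_i(f)\Big|,\\
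\E\sup_f\Big|\sum_i\eps_i|W_i(f)|\Big|&\le2\,\E\sup_f\Big|\sum_i\eps_iW_i(f)\Big| .
\end{align*}
If the processes are centered, then also $\E\sup_f|\sum_i\eps_iW_i(f)|\le2\,\E\sup_f|\sum_iW_i(f)|$.
\end{theorem}

The following moment comparisons are in Section 3.2 of \citet{PG99}.

\begin{theorem}\label{thm:hyp}
Let $Z$ be a multilinear polynomial of degree at most $m$ in independent random signs, with coefficients in a normed space. Then $(\E\|Z\|^2)^{1/2}\le\beta_m\E\|Z\|$, where $\beta_m$ depends only on $m$. If $Z$ is homogeneous of degree $r$, then $(\E\|Z\|^p)^{1/p}\le(p-1)^{r/2}(\E\|Z\|^2)^{1/2}$ for $p\ge2$.
\end{theorem}

The last tool is the Bretagnolle--Huber inequality; see Lemma 2.6 of \citet{Tsy09}.

\begin{theorem}\label{thm:bh}
For probability measures $\mu,\mu'$ and any event $A$, we have $\mu(A)+\mu'(A^c)\ge\frac12e^{-{\rm KL}(\mu\|\mu')}$.
\end{theorem}

\subsection{Proof of Corollary \ref{cor:vc}}

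Put $r=k-l$. The quantity inside the absolute value in the definition of $E_{k,l}$ equals
\[
h\big((f_1-Pf_1)P,\ldots,(f_l-Pf_l)P,\nu_{l+1},\ldots,\nu_k,P,\ldots,P\big).
\]
By the symmetry of $h$ and the Cauchy--Schwarz inequality,
\[
E_{k,l}\le\E\sup_{h\in\Hc}\|h(\nu_1,\ldots,\nu_r,\,\cdot\,)\|_{L_2(P^{m-r})}.
\]
For $r=0$ this is at most $\sigma$. For $r\ge1$, symmetrizing each of the $r$ samples bounds it by $2^r\,\E\sup_h\|Z(h)\|$, where the norm is that of $L_2(P^{m-r})$ and
\[
Z(h)=n^{-r/2}\sum_{i_1,\ldots,i_r\le n}\eps_{1,i_1}\cdots\eps_{r,i_r}\,h(X^1_{i_1},\ldots,X^r_{i_r},\,\cdot\,).
\]

Condition on the samples and let $Q=P_n^1\times\cdots\times P_n^r\times P^{m-r}$. For any $u\in L_2(Q)$ we have $\E_\eps\|Z(u)\|^2=\|u\|_{L_2(Q)}^2$ and $\|Z(u)\|\le n^{r/2}\|u\|_{L_2(Q)}$. Apply Theorem~\ref{thm:hyp} with $p=2+\log M$. It shows that any $M$ functions $u_i$ with $\|u_i\|_{L_2(Q)}\le a$ satisfy
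\[
\E_\eps\max_{i\le M}\|Z(u_i)\|\le e\,a\,(2+\log M)^{r/2}.
\]
Now chain along nets of radii $2^{-i}\|F\|_{L_2(Q)}$, $i\ge0$. At level $i$ there are at most $e^{2v(i+1)}$ increments, each of norm at most $3\cdot2^{-i}\|F\|_{L_2(Q)}$. The remainder tends to zero by the deterministic bound on $\|Z(u)\|$. Hence
\[
\E_\eps\sup_h\|Z(h)\|\le C_m\|F\|_{L_2(Q)}\sum_{i\ge0}2^{-i}\big(v(i+1)\big)^{r/2}\le C_m\,v^{r/2}\|F\|_{L_2(Q)} .
\]
Since $\E\|F\|_{L_2(Q)}\le\sigma$, the first assertion follows. For the second, use Corollary~\ref{cor:chaos}. The terms with $k<q$ vanish, and each remaining term is at most $C_m\sigma((v+t)/n)^{k/2}\le C_m\sigma((v+t)/n)^{q/2}$.\qed

\subsection{Proof of Corollary \ref{cor:clust}}

We may assume that $\sigma>0$. Let $h_\Pa=D(\Phi_\Pa-\Phi_{\Pa^*})$, whose mean is $\Delta(\Pa)$, and for $\rho>0$ let $\Hc_\rho=\{h_\Pa:\Delta(\Pa)\le\rho\}$. Applying condition 2 to the measure proportional to $D^2Q$ shows that $\Hc_\rho$ is of VC type with envelope $D$ and exponent $v$. By Corollary~\ref{cor:vc}, the terms with $k=2$ in \eqref{eq:chaos} sum to at most $C\sigma(v+t)/n$.

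For the terms with $k=1$, put
\[
u_\Pa(x)=\int h_\Pa(x,y)\,dP(y),\qquad d(x)^2=\int D(x,y)^2\,dP(y),\qquad a=\min\{1,(\kappa\rho^\alpha)^{1/2}\}.
\]
By condition 3 and the Cauchy--Schwarz inequality, $|u_\Pa|\le a\,d$ when $\Delta(\Pa)\le\rho$. Thus $E_{1,1}\le a\sigma$. Taking $Q=P_n^1\times P$ in the VC condition shows that the functions $u_\Pa$ are covered by $(e/\eps)^v$ balls of radius $\eps\|d\|_{L_2(P_n^1)}$ in $L_2(P_n^1)$. Symmetrization and Dudley's entropy bound then give
\[
E_{1,0}\le C\sigma\int_0^a\sqrt{v\log(e/\eps)}\,d\eps\le C\sigma\Big(a+\frac1n\Big)\sqrt{v\log n}.
\]
Altogether $R_t(\Hc_\rho,P)\le C\omega(\rho)$, where
\[
\omega(\rho)=\sigma\Big(\frac{\kappa\rho^\alpha(v\log n+t)}n\Big)^{1/2}+\frac{\sigma(v+t)}n .
\]

For $r>0$ consider the class $\Hc=\{\pm h_\Pa/\max(r,\Delta(\Pa)):\Pa\in\mathfrak P\}$. We have $\omega(\lambda\rho)\le\sqrt\lambda\,\omega(\rho)$ for $\lambda\ge1$. Splitting the class according to the dyadic size of $\max(r,\Delta(\Pa))$ therefore yields
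\[
R_t(\Hc,P)\le\sum_{i\ge0}\frac{C\omega(2^{i+1}r)}{2^ir}\le\frac{C'\omega(r)}r .
\]
Let $r$ be the sum of the first two terms in the statement of the corollary. If the absolute constant there is large enough, then $800^2\,R_t(\Hc,P)\le1/2$. By Theorem~\ref{thm:upper} and the positive homogeneity of $\Uh$, with probability at least $1-\delta$,
\[
\big|\Uh(\pm h_\Pa)\mp\Delta(\Pa)\big|\le\tfrac12\max(r,\Delta(\Pa))\qquad\text{for all }\Pa\in\mathfrak P .
\]
On this event $J(\Pa^*)=\sup_{\Pa}\Uh(-h_\Pa)\le r/2$. If $\Delta(\widehat\Pa)>r$, then
\[
\tfrac12\Delta(\widehat\Pa)\le\Uh(h_{\widehat\Pa})\le J(\widehat\Pa)\le J(\Pa^*)+\zeta\le\tfrac12r+\zeta .
\]
In either case $\Delta(\widehat\Pa)\le r+2\zeta$.\qed

\end{document}
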